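# An algebraic hypersurface whose inner distance is not generically analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inner distance of a singular real algebraic set, that is, the infimum of the lengths of curves in the set which join two given points. Hardt asked whether this function is subanalytic, and a recent counterexample shows that its asymptotics may contain a logarithm. We show that its behavior can be much worse. There is a real algebraic hypersurface in $\mathbb R^6$ whose inner distance is nowhere analytic on a non-empty open set of pairs of smooth points. Hence Hardt's question still has a negative answer if the subanalytic sets are replaced by the sets definable in $\mathbb R_{\rm an,exp}$, in its Pfaffian closure, or in any o-minimal structure with analytic cell decomposition. The proof rests on an analysis of the rescaled geodesic equations at the singularity, a calibration, and the propagation of analyticity along complex parameters.

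**Contents.** 1. Introduction · 2. The rescaled geodesic equations · 3. Geodesics starting at the singular circle · 4. Global minimality · 5. Dependence of the action on the angular momentum · 6. Application to the inner distance

## 1. Introduction

The distance function is the most basic quantity of intrinsic geometry. On a complete real analytic Riemannian manifold it is subanalytic, by a theorem of Tamm [14]. In particular it is analytic on a dense open set, and its singularities can be stratified.

For spaces with singularities the picture is far less complete. The *inner distance* $d_X(q,q')$ of a set $X\subset\mathbb R^n$ is the infimum of the Euclidean lengths of curves in $X$ from $q$ to $q'$. Hardt [6] asked whether $d_X$ is subanalytic when $X$ is closed, connected and subanalytic; see also [1]. Kurdyka and Orro [7] proved that $d_X$ is equivalent to a subanalytic metric, with constants arbitrarily close to one. Recently Denkowski and Kosiba [2] answered Hardt's question positively for subsets of the plane and for curves, and negatively in general. They exhibit a semialgebraic surface whose inner distance has a logarithmic term in its asymptotics at a singular point.

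A logarithmic term is a mild obstruction, and it leaves two natural forms of Hardt's question open.

1. Is $d_X$ at least analytic on a dense open subset of the smooth part of $X\times X$?
2. Is $d_X$ definable once logarithms and exponentials are admitted, that is, in the structure $\mathbb R_{\rm an,exp}$? Or is it definable in the Pfaffian closure [13] of that structure, which is also closed under solving first order differential equations of Pfaffian type?

We show that both answers are negative, even for algebraic sets. We call a function *nowhere analytic* on an open set if it is not real analytic on any non-empty open subset.

**Theorem 1.1.** *There are a real algebraic hypersurface $X\subset\mathbb R^6$ and non-empty open subsets $U,U'$ of its smooth five-dimensional part such that $d_X$ is finite and nowhere analytic on $U\times U'$.*

Thus the irregularity of $d_X$ is not confined to the singular set or to any subset of lower dimension. Our second theorem draws the consequence for definability.

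**Theorem 1.2.** *There is a compact connected semialgebraic set $Y\subset\mathbb R^6$ whose inner distance is not definable in any o-minimal expansion of the real field which admits analytic cell decomposition. In particular, $d_Y$ is not definable in $\mathbb R_{\rm an,exp}$ or in its Pfaffian closure. One may take $Y$ to be the closure of a bounded open set.*

There are o-minimal structures without analytic cell decomposition [11]. We do not decide whether inner distances are definable in one of those.

The examples belong to an explicit one-parameter family. Write the points of $\mathbb R^6$ as $(t,x,z)\in\mathbb R\times\mathbb R^3\times\mathbb C$, and let $z=Re^{i\theta}$. For $w>0$ and $t\ne0$ put

$$
P_w(t,x)=\frac{48x_1^2+x_3^2}{t^2}+\frac{x_2^2}{t^4}
+\frac{w^2x_3^2}{x_1^2+w^4t^{10}}\left(1+\frac{w^3t^2}{w^2t^2+x_2^2}\right).
\tag{1.1}
$$

Let $X_w$ be the zero set of the polynomial

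$$
t^4\,(x_1^2+w^4t^{10})\,(w^2t^2+x_2^2)\,\Big(|z|^2\big(1-P_w(t,x)\big)-1\Big).
$$

Away from $t=0$ this is the smooth hypersurface of revolution $R=(1-P_w)^{-1/2}$, with analytic coordinates $(t,x,\theta)$. Its two halves $\pm t>0$ are pinched together along the *singular circle*

$$
\mathcal C=\{t=0,\ x=0,\ R=1\}.
$$

Let $e=(1,0,0)$ and

$$
B_\delta=\{(T,b)\in\mathbb R\times\mathbb R^3:\ 1-\delta<T<1,\ |b-e|_\infty<\delta\}.
$$

For $(T,b),(T',b')\in B_\delta$ we consider the points of $X_w$ with coordinates

$$
q=(T,\,wb,\,\theta),\qquad q'=(-T',\,wb',\,\theta').
\tag{1.2}
$$

By symmetry their distance depends on the angles only through $\varphi=\theta-\theta'$. Recall that a set is *residual* if its complement is meager. Both theorems above are deduced from the following one.

**Theorem 1.3.** *There are $\delta>0$ and a residual set of $w\in(0,\delta)$ for which the following holds. For a residual set of $(T,b,T',b')\in B_\delta\times B_\delta$, the function $\varphi\mapsto d_{X_w}(q,q')$ is nowhere analytic on $(1-2\delta,1+2\delta)$.*

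So the phenomenon is already visible in the distance from a fixed point to the points of a round circle.

### Main ideas and outline of the proof

The shortest curves from $q'$ to $q$ that we construct pass through $\mathcal C$. Their angular momentum is conserved, and we encode it in a parameter $k$ near $1/4$. After the rescaling $x=w\xi$ the geodesic equations extend to $w=0$. There they describe a particle in a singular time-dependent potential whose strength is proportional to $k$. The potential is chosen so that, up to powers of $t$ in the last two formulas,

$$
\xi_1\approx t^{\kappa+1},\qquad \xi_2\approx \exp(-c/t),\qquad \xi_3\approx\exp(-c'/t^{\kappa})\qquad (t\to0),
$$

where the exponent $\kappa=\kappa(k)$ varies with $k$.

The last term in (1.1) couples the two exponentially small components. As a result, certain Taylor coefficients of the action with respect to $w$ and $b$ are, schematically,

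$$
\int_1^\infty e^{-u^{\kappa}-nu}\,du,\qquad n\in\mathbb N .
$$

Each of them is analytic in $\kappa$. However, for non-real $\kappa$ their continuations grow faster than exponentially along a sequence of $n$.

This information concerns $w=0$, where there is no hypersurface. To transfer it to $w>0$ we show that, for each real $k$, the action is holomorphic in $(w,b)$ on a fixed polydisc. Analyticity in $k$ for a non-meager set of real $(w,b)$ would then propagate through the polydisc and contradict the growth of the coefficients. Finally, a calibration shows that our geodesics are shortest curves, so that the action is a Legendre transform of the distance.

### Structure of the paper

In Section 2 we derive the rescaled geodesic equations, and in Section 3 we solve them near the singular circle. Section 4 contains the calibration. In Section 5 we prove that the action is generically nowhere analytic in $k$. The theorems are proved in Section 6.

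### Further related work

Bernig and Lytchak [1] proved that shortest curves in subanalytic sets have directions at their endpoints. Grandjean and Grieser [5] analyzed the geodesics starting at a cusp. They rescale the geodesic equations to obtain motion in a potential, whose Hessian determines the exponents of the geodesics. Section 2 uses a reduction of this kind, but our singularity is irregular and is not covered by their results.

The propagation argument in Section 5 is Bernstein's method for separately analytic functions; see Siciak [12]. Power series like the one in Lemma 5.2 were studied by Wright [15], and we prove the special case that we need.

## 2. The rescaled geodesic equations

In this section we eliminate the angle $\theta$ and rescale the variable $x$. We write $P=P_w$. A dot denotes $d/dt$.

Let $k>0$. For a curve $t\mapsto x(t)$ define

$$
P(t)=P(t,x(t)),\qquad R(t)=(1-P(t))^{-1/2},\qquad
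h=\left(\frac{1+kP}{1+\dot x\cdot\dot x+\dot R^2}\right)^{1/2},
\tag{2.1}
$$

and consider the Lagrangian

$$
L=\sqrt{1+kP}\,\sqrt{1+\dot x\cdot\dot x+\dot R^2}=\frac{1+kP}{h}.
$$

This is the classical reduced Lagrangian for geodesics with Clairaut constant $\sqrt{k/(1+k)}$. We will not need this fact, since minimality is proved directly in Section 4. Because $\nabla_xR=\frac12R^3\nabla_xP$, the Euler–Lagrange equation is

$$
\frac d{dt}(h\dot x)=\frac12\left(\frac kh-R^3\frac d{dt}(h\dot R)\right)\nabla_xP .
\tag{2.2}
$$

For real data the Hessian of $L$ in $\dot x$ is positive definite. So (2.2) is a regular second order equation on $t>0$.

Now put $x=w\xi$. Then $P=w^2Q$, where

$$
Q=\frac{48\xi_1^2+\xi_3^2}{t^2}+\frac{\xi_2^2}{t^4}+\Omega\,\xi_3^2,
\qquad
\Omega=\frac1{\xi_1^2+w^2t^{10}}\left(1+\frac{wt^2}{t^2+\xi_2^2}\right).
\tag{2.3}
$$

Equation (2.2) becomes

$$
\ddot\xi=-\frac{\dot h}h\,\dot\xi+\frac\chi2\,\nabla_\xi Q,
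\qquad
\chi=\frac k{h^2}-\frac{R^3}h\,\frac d{dt}(h\dot R).
\tag{2.4}
$$

We regard (2.4) as an equation for complex $\xi$ and small complex $w$, including $w=0$. The dot product is extended bilinearly, and square roots are principal. The parameter $k$ stays real.

At $w=0$ we have $h=1$ and $\chi=k$, and (2.4) has the solution

$$
\xi^0=(t^\lambda,0,0),\qquad \lambda=\lambda(k)=\tfrac12+\sqrt{\tfrac14+48k}.
$$

The linearized equations along $\xi^0$ are $\ddot\eta_i=V_i\eta_i$, where

$$
V_1=48k\,t^{-2},\qquad V_2=k\,t^{-4},\qquad V_3=k\,(t^{-2}+t^{-2\lambda}).
$$

## 3. Geodesics starting at the singular circle

In this section we solve (2.4) near $\xi^0$ with a prescribed value $\xi(T)=b$. The parameters range over

$$
|k-\tfrac14|\le\varepsilon,\qquad 1-\varepsilon\le T\le1,\qquad
(w,b)\in\mathbb D:=\{|w|<\varepsilon,\ |b-e|_\infty<\varepsilon\}\subset\mathbb C^4 .
\tag{3.1}
$$

Here $\varepsilon\le1/100$ is small, so $3.9<\lambda<4.1$. In Sections 3 and 4 all constants, including those in $O(\cdot)$, are independent of $\varepsilon$ and of the parameters. By *real data* we mean that $b$ is real and $w>0$.

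Introduce the weights

$$
(\rho_1,\rho_2,\rho_3)=(t^\lambda,\,t^{20},\,t^{20}),\qquad
(\omega_1,\omega_2,\omega_3)=(t^{-1},\,t^{-2},\,t^{-\lambda}),
$$

$$
(\tau_1,\tau_2,\tau_3)=(t^{\lambda-1},\,\rho_2\omega_2^2,\,\rho_3\omega_3^2).
$$

Let $\mathcal E_k$ and $\mathcal F_k$ be the Banach spaces of $C^2$, respectively continuous, maps $(0,1]\to\mathbb C^3$ with finite norms

$$
\|\eta\|_{\mathcal E_k}=\max_{i,\ 0\le j\le2}\ \sup_t\frac{|\eta_i^{(j)}|}{\rho_i\omega_i^j},
\qquad
\|f\|_{\mathcal F_k}=\max_i\ \sup_t\frac{|f_i|}{\tau_i}.
$$

**Lemma 3.1.** *For $f\in\mathcal F_k$ and $b\in\mathbb C^3$ there is a unique $\eta=\mathcal G(f,b)\in\mathcal E_k$ with $\ddot\eta_i-V_i\eta_i=f_i$ and $\eta(T)=b$. It satisfies $\|\eta\|\le C(\|f\|+|b|)$.*

*Proof.* We may assume that $f$ and $b$ are real. Fix $t_0>0$ so that $380\,t^{-2}\le V_i/2$ on $(0,t_0]$ for $i=2,3$. Put

$$
\psi_1=2t^\lambda-t^{\lambda+1},\qquad \psi_2=\psi_3=\min(t,t_0)^{20}.
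$$

Then $\psi_i$ is comparable to $\rho_i$, and $-\ddot\psi_i+V_i\psi_i\ge c\tau_i$ in the sense of distributions. For $i=1$ the left side equals $2\lambda t^{\lambda-1}$.

Solve the equation on $[s,1]$ with zero boundary values. By the maximum principle the solution is bounded by $C\|f\|\psi_i$. Letting $s\to0$ along a subsequence, we get a solution on $(0,1]$ with the same bound. In the same way we get a solution $y_i$ of the homogeneous equation with $y_i(1)=1$ and $0\le y_i\le C\psi_i$.

For both solutions, the required bound on the second derivative follows from the equation. The bound on the first derivative then follows by interpolation on the interval $[t-\frac1{2\omega_i(t)},\,t]\subset[t/2,t]$. In particular $y_i(T)\ge1/2$ for small $\varepsilon$, so adding a multiple of $y_i$ gives the value $b_i$ at $T$. Uniqueness follows from the maximum principle on $(0,T]$. ∎

**Proposition 3.2.** *For every sufficiently small $r>0$ the following holds if $\varepsilon$ is small enough. For all parameters (3.1), equation (2.4) has a unique solution with*

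$$
\xi(T)=b,\qquad \|\xi-\xi^0\|_{\mathcal E_k}\le r .
$$

*For fixed $k,T$ it is a holomorphic function of $(w,b)\in\mathbb D$ with values in $\mathcal E_k$. For real data it is real, and it depends continuously on $(k,T,w,b)$ in $C^2_{\rm loc}(0,1]$. Moreover,*

$$
P,\quad \dot R,\quad \ddot R,\quad h-1,\quad \dot h,\quad \chi-k\ =\ O(|w|^2t).
\tag{3.2}
$$

*Proof.* First let $\xi$ be any function with $\|\xi-\xi^0\|\le1/10$, and let $w$ lie in a small fixed disc. Since $2\lambda<10$, we have

$$
|\xi_1^2+w^2t^{10}|\ge\tfrac12t^{2\lambda},\qquad |t^2+\xi_2^2|\ge\tfrac12t^2 .
$$

Hence $\nabla_\xi\Omega=O(t^{-3\lambda})$, and the $j$-th time derivative of $\Omega(t,\xi(t))$ is $O(t^{-2\lambda-j})$ for $j\le2$.

The term $48\xi_1^2/t^2$ in $Q$ and its first two time derivatives are $O(t^{2\lambda-4})$. The other terms and their first two time derivatives are $O(t^{40-4\lambda})$. All of these are $O(t)$, and so are $\dot\xi\cdot\dot\xi$ and $\dot\xi\cdot\ddot\xi$. This gives (3.2).

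Write (2.4) as $\ddot\xi_i-V_i\xi_i=\mathcal N_i(\xi,w)$, where

$$
\begin{aligned}
\mathcal N_1&=-\tfrac{\dot h}h\dot\xi_1+48(\chi-k)t^{-2}\xi_1+\tfrac\chi2\,\xi_3^2\,\partial_{\xi_1}\Omega,\\
\mathcal N_2&=-\tfrac{\dot h}h\dot\xi_2+(\chi-k)t^{-4}\xi_2+\tfrac\chi2\,\xi_3^2\,\partial_{\xi_2}\Omega,\\
\mathcal N_3&=-\tfrac{\dot h}h\dot\xi_3+(\chi-k)t^{-2}\xi_3+(\chi\Omega-kt^{-2\lambda})\xi_3 .
\end{aligned}
$$

These expressions involve at most two derivatives of $\xi$. By the estimates above, $\mathcal N$ is bounded in $\mathcal F_k$, uniformly in $k$. Its value at each $t$ is holomorphic in $(\xi,w)$, so $\mathcal N$ is holomorphic as a map into $\mathcal F_k$. At $w=0$ we have

$$
\mathcal N(\xi,0)=k\left(-\xi_1^{-3}\xi_3^2,\ \ 0,\ \ (\xi_1^{-2}-t^{-2\lambda})\xi_3\right),
$$

which vanishes to second order at $\xi^0$. Cauchy's estimates therefore give, for $\|\xi-\xi^0\|\le r\le1/20$ and small $w$,

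$$
\|\mathcal N(\xi^0,w)\|\le C|w|,\qquad \|D_\xi\mathcal N(\xi,w)\|\le C(r+|w|).
$$

Also $\xi^0=\mathcal G(0,\xi^0(T))$ and $|b-\xi^0(T)|\le C\varepsilon$. So if first $r$ and then $\varepsilon$ are chosen small, the map $\xi\mapsto\mathcal G(\mathcal N(\xi,w),b)$ is a contraction of the closed $r$-ball about $\xi^0$, uniformly in the parameters. Its fixed point is the uniform limit of the iterates of $\xi^0$. Hence it is holomorphic in $(w,b)$, and real for real data.

Finally, take a sequence of real data converging to real data. The solutions are bounded in $C^2_{\rm loc}$, so a subsequence converges in $C^1_{\rm loc}$. Since (2.2) is regular, it converges in $C^2_{\rm loc}$. The limit satisfies the limiting equation and boundary condition. It also lies in the limiting $r$-ball, because that ball is defined by pointwise non-strict inequalities. Continuity now follows from uniqueness. ∎

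For these solutions we define the *action* and the *angle*

$$
S(k,T,w,b)=\int_0^TL\,dt,\qquad \Theta(k,T,w,b)=\sqrt k\int_0^T\frac{dt}{R^2h}.
\tag{3.3}
$$

They are uniformly bounded, holomorphic in $(w,b)\in\mathbb D$, and jointly continuous for real data. By (3.2),

$$
S=T+O(|w|^2),\qquad \Theta=\sqrt k\,T+O(|w|^2).
\tag{3.4}
$$

## 4. Global minimality

In this section all data are real. We show that the solutions just constructed give shortest curves, even in the larger set

$$
X_w^+=\{t=0\}\cup\{t\ne0,\ R^2(1-P)\ge1\}\ \supset\ X_w .
$$

Since $P\ge0$, we have $R\ge1$ on $X_w^+\cap\{t\neq0\}$.

The function $P(t,\cdot)$ is not convex. However, it lies above its tangent planes at the points $x(t)=w\xi(t)$.

**Lemma 4.1.** *If $r$ is small enough, then for all $t\in(0,1]$ and $\Delta\in\mathbb R^3$,*

$$
P(t,x(t)+\Delta)\ge P(t,x(t))+\nabla_xP(t,x(t))\cdot\Delta+\tfrac12|\Delta|^2 .
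$$

*Proof.* By scaling it suffices to prove the same inequality for $Q$ at $\xi=\xi(t)$. The quadratic terms in (2.3) exceed their tangent plane by at least $|\Delta|^2$. It remains to consider $W=\Omega\xi_3^2$.

Let $\Omega$ and $\Omega'$ be the values of $\Omega$ at $\xi$ and $\xi+\Delta$. Both are positive, and

$$
\Omega'(\xi_3+\Delta_3)^2\ge2\Omega\xi_3(\xi_3+\Delta_3)-\Omega^2\xi_3^2/\Omega' .
$$

Rearranging gives

$$
W(\xi+\Delta)-W(\xi)-\nabla W(\xi)\cdot\Delta\ \ge\ -\Omega^2\xi_3^2\left[\frac1{\Omega'}-\frac1\Omega-\nabla\frac1\Omega\cdot\Delta\right].
$$

Now $1/\Omega=(\xi_1^2+w^2t^{10})\,g(\xi_2/t)$, where $g(s)=(1+s^2)/(1+w+s^2)$ is bounded together with its first two derivatives. So the bracket is $O(t^{-2}|\Delta|^2)$. For $|\Delta|\le1$ this follows from Taylor's formula, and for $|\Delta|\ge1$ it holds for each of the three terms separately. Since

$$
t^{-2}\Omega^2\xi_3^2\le Cr^2t^{38-4\lambda}\le Cr^2,
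$$

the claim follows. ∎

We now fix $r$ so that Proposition 3.2 and Lemma 4.1 hold. Put $p=h\dot x$ and $p_R=h\dot R$. These functions of $t$ and their derivatives are $O(w)$, and $p,p_R\to0$ as $t\to0$. For $0<t\le1$ define a function on the ambient space by

$$
F(t,x,R)=\int_0^tL\,dt+p(t)\cdot\big(x-x(t)\big)+p_R(t)\big(R-R(t)\big).
$$

Extend it continuously by $F(0,\cdot)=0$, and by $F(t,\cdot)=F(1,\cdot)$ for $t\ge1$.

**Lemma 4.2.** *If $\varepsilon$ is small enough, then at all points of $X_w^+$ with $t>0$, $|x|\le5$ and $R\le5$, the Euclidean gradient satisfies*

$$
|\nabla(F\pm\sqrt k\,\theta)|^2\le1+k .
$$

*At $t=1$ this holds for both one-sided gradients.*

*Proof.* Put $y=1-R^{-2}\in[0,\frac{24}{25}]$. Since $|\nabla\theta|^2=1-y$, the claim is equivalent to

$$
|\partial_tF|\le H(y):=\left(1+ky-|p|^2-p_R^2\right)^{1/2}.
$$

For $t>1$, where $p$ and $p_R$ are taken at $t=1$, this is clear. Let $t\le1$, $\Delta=x-x(t)$ and $y_0=P(t,x(t))$. From (2.1) we get $H(y_0)=h$ and $L-p\cdot\dot x-p_R\dot R=h$. Therefore

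$$
\partial_tF=h+\dot p\cdot\Delta+\dot p_R\,(R-R(t))=1+O(w)>0 .
$$

With $G(y)=H(y)-\dot p_R(1-y)^{-1/2}$ this yields

$$
H(y)-\partial_tF=G(y)-G(y_0)-\dot p\cdot\Delta .
\tag{4.1}
$$

Let $\ell=\nabla_xP(t,x(t))\cdot\Delta$, so that $|\ell|\le Cw|\Delta|$. Equation (2.2) says that $\dot p\cdot\Delta=G'(y_0)\,\ell$. By the definition of $X_w^+$ and Lemma 4.1,

$$
y\ge P(t,x)\ge y_0+\ell+\tfrac12|\Delta|^2 .
$$

For small $w$ we have $y_0+\ell\ge-1$, and on $[-1,\frac{24}{25}]$ we have $G'\ge1/20$ and $|G''|\le1$. Hence

$$
G(y)\ge G(y_0+\ell)+\tfrac1{40}|\Delta|^2\ge G(y_0)+G'(y_0)\,\ell-\tfrac12\ell^2+\tfrac1{40}|\Delta|^2 .
$$

So (4.1) is non-negative when $w$ is small. ∎

Let $X_w^0$ be the closure of $X_w\cap\{0<|t|<1,\ R<2\}$. We write $S',\Theta'$ for the quantities (3.3) with $(T',b')$ in place of $(T,b)$.

**Proposition 4.3.** *Let $X_w^0\subset Y\subset X_w^+$, and let $q,q'$ be as in (1.2) with $0<\varphi<2$. Then for every $k$ in (3.1),*

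$$
\sqrt{1+k}\ d_Y(q,q')\ \ge\ S+S'+\sqrt k\,\varphi .
\tag{4.2}
$$

*Equality holds if $\varphi=\Theta+\Theta'$.*

*Proof.* By (3.4) the right side is less than $3\sqrt{1+k}$. So we need only consider curves of length at most $3$ from $q'$ to $q$. Such a curve stays in $|x|\le5$, $R\le5$. Cut it at the first and the last time at which $t=0$, and let $l_-,l_0,l_+$ be the lengths of the three pieces. The endpoints of the pieces all have $R\ge1$. Let $\varphi_-,\varphi_0,\varphi_+\in[0,\pi]$ be the angles between the $z$-components of the endpoints of each piece. Then

$$
\varphi_-+\varphi_0+\varphi_+\ge\varphi .
$$

On the last piece $F$ goes from $0$ to $F(q)=S$. Integrating Lemma 4.2 along it, with a continuous branch of $\theta$ and the appropriate sign, gives

$$
\sqrt{1+k}\;l_+\ge S+\sqrt k\,\varphi_+ .
$$

Since $P$ is even in $t$, we also have $\sqrt{1+k}\;l_-\ge S'+\sqrt k\,\varphi_-$. For the middle piece,

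$$
l_0\ge2\sin\frac{\varphi_0}2\ge\frac2\pi\,\varphi_0\ge\sqrt{\frac k{1+k}}\;\varphi_0 .
$$

These three estimates give (4.2).

For the equality, lift $x(t)$, $0<t\le T$, to $X_w$ by setting $\dot\theta=\sqrt k/(R^2h)$ and $\theta(T)=\theta$. The squared speed of the lift is

$$
1+|\dot x|^2+\dot R^2+R^2\dot\theta^2=\frac{1+kP}{h^2}+\frac{k(1-P)}{h^2}=\frac{1+k}{h^2}.
$$

Its length, multiplied by $\sqrt{1+k}$, is therefore $\int_0^T(1+k)h^{-1}dt=S+\sqrt k\,\Theta$. The lift starts at the point of $\mathcal C$ with angle $\theta-\Theta$. The mirror construction joins $q'$ to the point of $\mathcal C$ with angle $\theta'+\Theta'$. If $\varphi=\Theta+\Theta'$, the two curves combine to a curve in $X_w^0$ which gives equality in (4.2). ∎

## 5. Dependence of the action on the angular momentum

In this section we show that the action is generically nowhere analytic in $k$. We begin by computing some of its Taylor coefficients. Fix $T$, and let $a_n(k)$ be the coefficient of $w^3b_2^{2n}b_3^2$ in the Taylor series of $S(k,T,w,(1,b_2,b_3))$ at $w=b_2=b_3=0$. Put

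$$
\kappa=\lambda-1,\qquad \beta=\frac{\sqrt k\,T}{\kappa},\qquad \gamma=\frac{\sqrt k}T,\qquad \nu=\frac{\sqrt{k+1/4}}\kappa .
$$

These are holomorphic functions of $k$ near $1/4$. There $\kappa$ is close to $3$ and $\nu\kappa$ is close to $1/\sqrt2$. We denote by $K_\nu$ the modified Bessel function.

**Lemma 5.1.** *If $\varepsilon$ is small enough, then*

$$
a_n(k)=\frac{(-1)^n\,k\,T^{1-2n}e^{2n\gamma}}{2K_\nu(\beta)^2}\int_1^\infty u^{2\kappa-1}K_\nu(\beta u^\kappa)^2\,e^{-2n\gamma u}\,du .
\tag{5.1}
$$

*Proof.* Write $Q=Q_0+wQ_1+O(w^2)$, so that

$$
Q_1=\frac{\xi_3^2}{\xi_1^2}\cdot\frac1{1+(\xi_2/t)^2}.
$$

By (3.2) we have, uniformly in $t$,

$$
L=1+\tfrac12w^2\big(\dot\xi\cdot\dot\xi+kQ_0\big)+\tfrac12w^3kQ_1+O(w^4).
$$

Expand $\xi=\xi^{(0)}+w\xi^{(1)}+O(w^2)$ in $\mathcal E_k$. The function $\xi^{(0)}$ solves the Euler–Lagrange equation of $\dot\xi\cdot\dot\xi+kQ_0$, and $\xi^{(1)}$ vanishes at $0$ and $T$. So $\xi^{(1)}$ does not contribute to the coefficient of $w^3$ in $S$, which is

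$$
\frac k2\int_0^TQ_1(t,\xi^{(0)})\,dt .
\tag{5.2}
$$

Put $u=T/t$. For $b=(1,b_2,0)$ we have

$$
\xi^{(0)}=\left(u^{-\lambda},\ \ b_2\,u^{-1}e^{\gamma(1-u)},\ \ 0\right).
$$

Indeed, this solves (2.4) at $w=0$, and it lies in the $r$-ball for small $\varepsilon$. The derivative $Z=\partial\xi_3^{(0)}/\partial b_3$ at $b_3=0$ satisfies

$$
t^2\ddot Z=k\,(1+T^2u^{2\kappa})\,Z,\qquad Z(T)=1,\qquad Z(0+)=0 .
$$

By Bessel's equation, $Z=u^{-1/2}K_\nu(\beta u^\kappa)/K_\nu(\beta)$. Hence the coefficient of $b_3^2$ in (5.2) is

$$
\frac k2\int_0^T\frac{u^{2\lambda}Z^2}{1+b_2^2\,T^{-2}e^{2\gamma(1-u)}}\,dt .
$$

Expanding in $b_2$ and substituting $t=T/u$ gives (5.1). ∎

From now on $\varepsilon$ is fixed. For complex $k$, the growth of $a_n$ will follow from the next lemma.

**Lemma 5.2.** *Let $\Phi(\zeta)=\sum_{m\ge0}c_m\zeta^m$, where all $c_m\neq0$ and*

$$
\frac{c_{m+1}}{c_m}=\Lambda\,m^{\alpha-1}\big(1+O(1/m)\big),\qquad \Lambda\ne0,\quad 0<\operatorname{Re}\alpha<\tfrac12,\quad \operatorname{Im}\alpha\ne0 .
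$$

*Then $\limsup_{n\to\infty}|\Phi(n)|^{1/n}=\infty$, where $n$ runs through the positive integers.*

*Proof.* Let $a=\operatorname{Re}\alpha$. Since $\operatorname{Im}\alpha\ne0$, there is a sequence of real numbers $\mu\to\infty$ with $\Lambda\mu^{\alpha-1}>0$. For such $\mu$ let $n$ be an integer nearest to $\mu^{1-a}/|\Lambda|$, and put $A_m=c_mn^m$. Then

$$
r_m:=\frac{A_{m+1}}{A_m}=\Big(\frac m\mu\Big)^{\alpha-1}\big(1+O(\mu^{a-1})\big)\big(1+O(1/m)\big).
$$

For large $\mu$ this has two consequences.

(i) We have $|r_m|\ge5/4$ for $m\le\mu/2$. For $m$ above a fixed constant this follows from the formula, since $2^{1-a}>\sqrt2$. For the finitely many other $m$ it follows from $r_m=n\,c_{m+1}/c_m$.

(ii) We have $r_m=\exp\big((\alpha-1)\log(m/\mu)+o(\mu^{-1/2})\big)$, uniformly for $m\ge\mu/2$. Here we use $a<1/2$.

Let $m_0=\lfloor\mu\rfloor$. By (ii), if $j/\sqrt\mu\to s\in\mathbb R$, then

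$$
A_{m_0+j}/A_{m_0}\to e^{(\alpha-1)s^2/2}.
$$

By (i) and (ii), $\log|r_m|$ is at most $-1/(4\sqrt\mu)$ for $m\ge\mu+\sqrt\mu$, at least $1/(4\sqrt\mu)$ for $m\le\mu-\sqrt\mu$, and $O(1/\sqrt\mu)$ in between. So

$$
|A_{m_0+j}/A_{m_0}|\le Ce^{-|j|/(4\sqrt\mu)}\qquad\text{for all } j\ge-m_0 .
$$

Dominated convergence now gives

$$
\frac{\Phi(n)}{\sqrt\mu\,A_{m_0}}\ \longrightarrow\ \int_{\mathbb R}e^{(\alpha-1)s^2/2}\,ds=\sqrt{\frac{2\pi}{1-\alpha}}\ \ne\ 0 .
$$

The same bounds on $r_m$, together with (i), give $|A_{m_0}|\ge c\,(5/4)^{\mu/2}$. Since $\mu/n\to\infty$, the lemma follows. ∎

**Proposition 5.3.** *Let $|k_*-\frac14|<\varepsilon$. There is no complex disc about $k_*$ to which all $a_n$ extend holomorphically with a bound $|a_n|\le C^{n+1}$.*

*Proof.* Suppose there is such a disc, which we may shrink. For real $k$ put

$$
I_n(k)=\int_0^\infty u^{2\kappa-1}K_\nu(\beta u^\kappa)^2\,e^{-2n\gamma u}\,du .
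$$

By (5.1), the part of the integral over $(1,\infty)$ extends holomorphically to the disc, with a bound of the form $C^{n+1}$. The same holds for the part over $(0,1)$. Indeed, $\nu$ is not an integer, so $K_\nu(\beta u^\kappa)$ is a combination of $u^{\nu\kappa}$ and $u^{-\nu\kappa}$ whose coefficients are entire in $u^{2\kappa}$ and holomorphic in $k$. Thus it is holomorphic in $k$ and uniformly $O(u^{-1})$ on $(0,1)$. Consequently $I_n$ extends holomorphically to the disc, and

$$
|I_n(k)|\le C^{n+1}.
\tag{5.3}
$$

For real $k$ we may expand the exponential and integrate termwise, because $\kappa>1$. We use the formula [4, 6.576.4]

$$
\int_0^\infty v^{\sigma-1}K_\nu(v)^2\,dv=M(\sigma):=2^{\sigma-3}\,\frac{\Gamma(\frac\sigma2)^2\,\Gamma(\frac\sigma2+\nu)\,\Gamma(\frac\sigma2-\nu)}{\Gamma(\sigma)},\qquad \sigma>2|\nu| .
$$

With $\alpha=1/\kappa$ we obtain

$$
I_n(k)=\sum_{m\ge0}c_m\,n^m,\qquad c_m=\frac{(-2\gamma)^m}{m!}\,\alpha\,\beta^{-2-\alpha m}\,M(2+\alpha m).
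\tag{5.4}
$$

On a small disc about $k_*$ the $c_m$ are holomorphic and non-zero, and $0<\operatorname{Re}\alpha<1/2$. By Stirling's formula,

$$
\frac{c_{m+1}}{c_m}=\Lambda(k)\,m^{\alpha-1}\big(1+O(1/m)\big),\qquad \Lambda(k)\ne0,
$$

uniformly on this disc. So the series (5.4) converges uniformly there and represents the extension of $I_n$. Since $\alpha$ is a non-constant holomorphic function of $k$, the disc contains a point with $\operatorname{Im}\alpha\ne0$. At this point Lemma 5.2 contradicts (5.3). ∎

We now pass from $w=0$ to $w>0$. For $0<\delta<\varepsilon$ let $\Pi=(0,\delta)\times B_\delta\times B_\delta$. For $\pi=(w,T,b,T',b')\in\Pi$ put

$$
\Sigma_\pi(k)=S(k,T,w,b)+S(k,T',w,b').
$$

**Proposition 5.4.** *The set of $\pi\in\Pi$ for which $\Sigma_\pi$ is analytic on some interval is meager.*

*Proof.* We use Bernstein's classical criterion. If a function is analytic near a compact interval $J$, then its Chebyshev coefficients on $J$ decay exponentially. Conversely, if the coefficients of a continuous function are bounded by $Ce^{-cj}$, then its Chebyshev series converges uniformly on a complex neighborhood of $J$. This neighborhood, and a bound for the sum, depend only on $C$, $c$ and $J$.

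Let $J\subset(\frac14-\varepsilon,\frac14+\varepsilon)$ be a compact interval with distinct rational endpoints, and let $f_j(\pi)$ be the Chebyshev coefficients of $\Sigma_\pi$ on $J$. They are continuous in $\pi$. So for $N\in\mathbb N$ the set

$$
E_{J,N}=\{\pi\in\Pi:\ |f_j(\pi)|\le Ne^{-j/N}\ \text{for all }j\}
$$

is closed. These countably many sets cover the set in the proposition. It suffices to show that each has empty interior.

Suppose $E_{J,N}$ has an interior point. Fix its coordinates $T,T',b'$. Then there is a real cube $\mathcal Q\subset\mathbb D$ such that $|f_j|\le Ne^{-j/N}$ for all $(w,b)\in\mathcal Q$.

For each $k\in J$, the function $\Sigma$ is holomorphic in $(w,b)\in\mathbb D$, with a uniform bound. It is continuous in $k$ for $(w,b)\in\mathcal Q$, hence for all $(w,b)\in\mathbb D$ by Vitali's theorem. Therefore the $f_j$ are holomorphic and uniformly bounded on $\mathbb D$.

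Apply the two-constants theorem [10, §4.3] to a disc with a segment removed, in each of the four variables in turn. It gives, for each compact set $\mathcal K\subset\mathbb D$, a number $\vartheta\in(0,1)$ such that

$$
\sup_{\mathcal K}|f|\le\big(\sup_{\mathcal Q}|f|\big)^{\vartheta}\,\big(\sup_{\mathbb D}|f|\big)^{1-\vartheta}
$$

for all bounded holomorphic $f$ on $\mathbb D$. Take for $\mathcal K$ a closed polydisc centered at $(0,e)$. Then $|f_j|\le Ce^{-\vartheta j/N}$ on $\mathcal K$. So $\Sigma$ extends to a bounded holomorphic function on the product of the interior of $\mathcal K$ with a complex neighborhood of $J$.

The coefficient of $w^3b_2^{2n}b_3^2$ in $\Sigma$ at $b_1=1$ is $a_n(k)$, because the second summand of $\Sigma$ does not depend on $b$. By Cauchy's estimates all $a_n$ extend to this neighborhood of $J$, with $|a_n|\le C^{n+1}$. This contradicts Proposition 5.3. ∎

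## 6. Application to the inner distance

We now combine Propositions 4.3 and 5.4 to prove the theorems.

### Proof of Theorem 1.3

By (3.4),

$$
\Theta+\Theta'=2\sqrt k+O(\delta)\qquad\text{on }\Pi .
$$

Choose $\delta$ so small that this sum is less than $1-2\delta$ at $k=\frac14-\varepsilon$ and greater than $1+2\delta$ at $k=\frac14+\varepsilon$. Fix $\pi\in\Pi$. By continuity, for each $\varphi\in(1-2\delta,1+2\delta)$ there is $k(\varphi)\in(\frac14-\varepsilon,\frac14+\varepsilon)$ with

$$
(\Theta+\Theta')(k(\varphi))=\varphi .
\tag{6.1}
$$

Proposition 4.3 shows that $D_\pi(\varphi):=d_Y(q,q')$ is finite, and that it is the same for all $Y$ with $X_w^0\subset Y\subset X_w^+$. This includes $Y=X_w$.

Suppose that $D_\pi$ is analytic on an open interval. At each point $\varphi$ of this interval, inequality (4.2) with $k=k(\varphi)$ gives an affine function which touches $D_\pi$ from below. Hence

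$$
D_\pi'(\varphi)=\sqrt{\frac{k(\varphi)}{1+k(\varphi)}} .
$$

So $k(\varphi)$ is analytic on the interval, and it is injective by (6.1). On a subinterval it therefore has an analytic inverse $\varphi(k)$. Then

$$
\Sigma_\pi(k)=\sqrt{1+k}\;D_\pi(\varphi(k))-\sqrt k\,\varphi(k)
$$

is analytic on an interval. By Proposition 5.4 this happens only for a meager set of $\pi\in\Pi$. By the Kuratowski–Ulam theorem [9, Ch. 15], the section of this set at $w$ is meager in $B_\delta\times B_\delta$ for a residual set of $w$. ∎

### Proof of Theorem 1.1

Fix $w$ as in Theorem 1.3 and let $X=X_w$. Let $U$ be the set of points $q$ in (1.2) with $(T,b)\in B_\delta$ and $|\theta-1|<\delta$. Let $U'$ be the set of points $q'$ with $(T',b')\in B_\delta$ and $|\theta'|<\delta$. These sets are open in the smooth part of $X$, and we have just seen that $d_X$ is finite on $U\times U'$.

If $d_X$ were analytic on a non-empty open subset of $U\times U'$, then $D_\pi$ would be analytic on an interval for a non-empty open set of $(T,b,T',b')$. This contradicts Theorem 1.3, by Baire's theorem. ∎

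### Proof of Theorem 1.2

With the same $w$, let $Y$ be the closure of the open semialgebraic set

$$
\{0<|t|<1,\quad R<2,\quad R^2(1-P_w)>1\}.
$$

This set is bounded, since $|x|^2\le P_w<1$ on it. Moreover $X_w^0\subset Y\subset X_w^+$.

To see that $Y$ is connected, start at a point of the open set. Move first $x_3$ and then $(x_1,x_2)$ linearly to zero. This does not increase $P_w$, and it leads to the connected subset $\{|t|\le1,\ x=0,\ 1\le R\le2\}$ of $Y$. So the union of the open set with this subset is connected, and so is its closure $Y$.

Choose $(T,b,T',b')$ so that $D_\pi$ is nowhere analytic. Suppose that $d_Y$ is definable in an o-minimal expansion of the real field with analytic cell decomposition. Parametrize the circle rationally by $s=\tan(\varphi/2)$. Then $s\mapsto D_\pi(2\arctan s)$ is definable on an interval, so it is analytic outside a finite set. This is a contradiction.

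Finally, $\mathbb R_{\rm an,exp}$ is o-minimal and admits analytic cell decomposition [3]. The Pfaffian closure of a structure with these two properties again has both of them [13, 8]. ∎

**Remark 6.1.** Theorem 1.1 also holds in $\mathbb R^n$ for every $n>6$. Indeed, the inner distance of $X\times\mathbb R^{n-6}$ is $\big(d_X(q,q')^2+|y-y'|^2\big)^{1/2}$.
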